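\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kk}{\mathrm k}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathbf c}
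\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\odo}{\otimes\cdots\otimes}
\newcommand{\oh}{\mathrm o}
\newcommand{\csi}{\check\psi}

\title[Fluctuations by integration by parts]
{Fluctuations of Gaussian and Wishart matrices:\\
cyclic Fock spaces by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo and Speicher identified the limiting covariance of traces of
Gaussian and of compound Wishart matrices with an inner product on a
cyclic Fock space. We give one short proof for both ensembles. It rests
on Gaussian integration by parts and induction on the degree, and uses
neither a genus expansion nor non-crossing diagrams. Asymptotic
freeness of second order follows as a corollary. We also give a short,
independent proof of their limit theorem for second order freeness.
\end{abstract}

\maketitle

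\section{Introduction}

Expectations of traces of large Gaussian random matrices can be
calculated on the full Fock space. Mingo and Speicher \cite{MS1}
discovered that their covariances can be calculated there as well,
provided that the tensors are wrapped around a circle before the inner
product is taken. The wrapping is done by a map $\cc$ which repeatedly
contracts the two ends of a tensor. Their two main theorems
\cite[Theorems 5.3 and 5.7]{MS1} express this for Gaussian and for
compound Wishart matrices, with a different $\cc$ in each case.

The proof in \cite{MS1} evaluates both sides as sums over the annular
non-crossing diagrams of \cite{MN}. On the matrix side this requires a
genus expansion for each ensemble. On the operator side it requires
second order freeness, a limit theorem, and a comparison of annular
partitions with annular permutations. The later treatments of the
diagonalization of the covariance in \cite{KMS} and
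\cite[Chapter 5]{MS3} also start from annular diagrams, while the
earlier one of Cabanal-Duvillard \cite{C-D} uses stochastic calculus.

Another well-known approach to fluctuations is through the loop, or
Schwinger--Dyson, equations. Johansson \cite{Joh} used them for one
matrix, and Guionnet and Maurel-Segala \cite{GM} for several. The
latter paper allows non-Gaussian potentials; it relies on concentration
inequalities and obtains the covariance by inverting an operator on
polynomials. Closest to our argument is the note \cite{MS2}, in which
identities for Chebyshev polynomials are used to verify that the known
covariance of a one-matrix model solves the second order loop equation.

We will show that the loop equations lead directly to the cyclic Fock
space. There are two observations. First, the polynomial which occurs
in the second order loop equation, when this is applied to a Wick
product, is exactly a cyclic Wick product. Such a product is therefore
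uncorrelated with everything of lower degree, and only leading terms
remain to be compared. Second, this remains true with constant matrices
between the Gaussian ones, and the map $\cc$ of the Wishart case is
then the Gaussian one, taken two steps at a time.

The tools are not new. Besides the loop equations, we use the rule for
differentiating free Wick products (see \cite{BS,Ans}), semi-circular
operators over an algebra (see \cite{Sp2,Shl}), and the realization of
a compound Poisson element as $c^*dc$ with $c$ circular
\cite[4.4]{Sp2}. Cyclic Wick products were introduced in
\cite[\S 8]{MS1}, as an application of the main theorems. We prove all
that we need of these, so that the only result taken for granted is
Gaussian integration by parts.

The two theorems are stated in section 2 and proved in sections 3 to 5.
The last two sections are not needed for this. In section 6 we deduce
the results of \cite[\S 9]{MS1} on asymptotic freeness of second order.
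In section 7 we prove the abstract limit theorem
\cite[Theorem 6.9]{MS1} by a single induction.

\section{Preliminaries}

\subsection{General notation}

We write $\Tr$ for the trace of $N\times N$ matrices, $\tr=N^{-1}\Tr$,
and $\kk_r$ for the $r$-th classical cumulant, which is linear in each
argument. All random variables have moments of all orders.

Let $V$ be a complex vector space with a positive semi-definite inner
product, linear in the first argument. Its \emph{linear Fock space} is
the algebraic direct sum
$\cF_\lin(V)=\CC\Omega\oplus\bigoplus_{n\geq1}V^{\otimes n}$. Its
\emph{cyclic Fock space} $\cF_\cyc(V)$ is spanned by the classes
$[v_1\odo v_n]$, $n\geq 1$, of tensors modulo rotation, and
\begin{equation}\label{inner}
\la[v_1\odo v_n],[w_1\odo w_m]\ra_\cyc
=\delta_{nm}\sum_{k=0}^{n-1}\prod_{i=1}^n\la v_i,w_{i+k}\ra .
\end{equation}
In all sums of this kind the indices are read modulo $n$.

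\subsection{Semi-circular case}

Let $\HH$ be the complexification of a real Hilbert space $\HH_\RR$,
and let $(f,g):=\la f,\bar g\ra$, a symmetric bilinear form. A
\emph{family of Hermitian Gaussian random matrices}
$X_N(f)=(x_{ij}(f))_{i,j=1}^N$, $f\in\HH_\RR$, has centered, jointly
Gaussian entries with
\begin{equation}\label{cov}
\EE\{x_{ij}(f)x_{kl}(g)\}=N^{-1}\delta_{il}\delta_{jk}\,(f,g).
\end{equation}
We extend $X_N$ complex linearly to $\HH$. Then \eqref{cov} remains
true, and $X_N(f)^*=X_N(\bar f)$.

On $\cF_\lin(\HH)$ we have the operators given by $\omega(f)\Omega=f$
and
\[
\omega(f)(f_1\otimes\eta)=f\otimes f_1\otimes\eta+(f,f_1)\,\eta .
\]
The map $\cc:\cF_\lin(\HH)\to\cF_\cyc(\HH)$ is given by $\cc\Omega=0$,
$\cc f=[f]$, and
\[
\cc(f_1\odo f_n)=[f_1\odo f_n]+(f_1,f_n)\,\cc(f_2\odo f_{n-1}),
\]
where an empty tensor means $\Omega$.

\begin{theorem}[{\cite[Theorem 5.3]{MS1}}]\label{main1}
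For all $f_1,\dots,f_n,g_1,\dots,g_m\in\HH_\RR$,
\begin{multline*}
\lim_{N\to\infty}\kk_2\{\Tr[X_N(f_1)\cdots X_N(f_n)],
\Tr[X_N(g_1)\cdots X_N(g_m)]\}\\
=\la\cc\,\omega(f_1)\cdots\omega(f_n)\Omega,\
\cc\,\omega(g_m)\cdots\omega(g_1)\Omega\ra_\cyc .
\end{multline*}
\end{theorem}

\subsection{Compound Poisson case}

Let $\cD$ be a unital $*$-algebra with a tracial state $\psi$, and put
$\la d,e\ra=\psi(e^*d)$. On $\cF_\lin(\cD)$ we have the operators given
by $p(d)\Omega=d+\psi(d)\Omega$ and
\[
p(d)(d_1\otimes\eta)=d\otimes d_1\otimes\eta+\psi(d)\,d_1\otimes\eta
+dd_1\otimes\eta+\psi(dd_1)\,\eta .
\]
Here $\cc:\cF_\lin(\cD)\to\cF_\cyc(\cD)$ is given by $\cc\Omega=0$,
$\cc d=[d]$, and
\begin{multline}\label{cpoisson}
\cc(d_1\odo d_n)=[d_1\odo d_n]+[d_nd_1\otimes d_2\odo d_{n-1}]\\
+\psi(d_nd_1)\,\cc(d_2\odo d_{n-1}).
\end{multline}

\begin{theorem}[{\cite[Theorem 5.7]{MS1}}]\label{main2}
Let the non-random $N\times N$ matrices $D^{(N)}_1,\dots,D^{(N)}_q$
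converge in $*$-distribution, with respect to $\tr$, to
$d_1,\dots,d_q$ in $(\cD,\psi)$. Let $Z_N$ be an $N\times N$ matrix of
independent centered complex Gaussians of variance $1/N$, and put
$P_i=Z_N^*D_i^{(N)}Z_N$. Then for all $i_1,\dots,i_n,j_1,\dots,j_m$,
\begin{multline*}
\lim_{N\to\infty}\kk_2\bigl\{\Tr[P_{i_1}\cdots P_{i_n}],
\overline{\Tr[P_{j_1}\cdots P_{j_m}]}\bigr\}\\
=\la\cc\,p(d_{i_1})\cdots p(d_{i_n})\Omega,\
\cc\,p(d_{j_1})\cdots p(d_{j_m})\Omega\ra_\cyc .
\end{multline*}
\end{theorem}

\begin{remark}
The statement in \cite{MS1} calls the Gaussian matrix Hermitian. This
is a slip: the ensemble defined in \cite[\S 3.2]{MS1}, and used in the
proof there, is the one above. (For a Hermitian matrix, $D=1$ and
$n=m=1$, the two sides would be $2$ and $1$.) Also, convergence in
distribution has to include the adjoints, since for $n=m=1$ the
covariance equals $\tr(D_iD_j^*)$.
\end{remark}

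\section{Loop equations for global fluctuations}

We will treat both ensembles in the following setting.

\begin{notation}\label{setting}
Let $\cD$ be the algebra of non-commutative polynomials in finitely
many indeterminates, possibly none. For these we substitute
$N\times N$ matrices which are independent of the $X_N(f)$ and have a
\emph{second order limit distribution}. This means that, on traces of
polynomials in them, $N^{-1}\kk_1$ and $\kk_2$ converge and
$\kk_r\to0$ for $r\geq3$. We put $\psi(d)=\lim_N\EE\{\tr d\}$. For
Theorems \ref{main1} and \ref{main2} the matrices will be non-random,
and the only condition is then that $\psi$ exists.

Let $\cA=\bigoplus_{n\geq0}\cD\otimes(\HH\otimes\cD)^{\otimes n}$ be the
algebra freely generated by $\cD$ and by symbols $x_f$ which depend
linearly on $f\in\HH$. It is spanned by the \emph{monomials}
$d_0x_{f_1}d_1\cdots x_{f_n}d_n$; we call $n$ the \emph{degree}. For a
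monomial $a$ let
\[
\partial_fa=\sum_{a=ux_gv}(f,g)\,u\otimes v,\qquad
\nabla_fa=\sum_{a=ux_gv}(f,g)\,vu,
\]
with one term for each of its $n$ letters $x_g$, and extend linearly.
Under a trace, $x_f$ stands for $X_N(f)$, and we abbreviate
$\kk_r\{\Tr a_1,\dots,\Tr a_r\}$ to $\kk(a_1,\dots,a_r)$.
\end{notation}

\begin{proposition}\label{loop}
On $\cA$ the limits $\ff(a)=\lim_N N^{-1}\kk(a)$ and
$\rho(a,b)=\lim_N\kk(a,b)$ exist, and $\kk(a_1,\dots,a_r)\to0$ for
$r\geq3$. Moreover
\begin{align}
\ff(x_fa)&=(\ff\otimes\ff)(\partial_fa),\label{loop1}\\
\rho\bigl(x_fa-(\ff\otimes\id+\id\otimes\ff)(\partial_fa),\,b\bigr)
&=\ff(a\,\nabla_fb).\label{loop2}
\end{align}
\end{proposition}

\begin{proof}
For centered, jointly Gaussian $\xi,\eta_1,\eta_2,\dots$ and a
polynomial $F$, integration by parts gives
$\EE\{\xi F(\eta)\}=\sum_l\EE\{\xi\eta_l\}\,\EE\{\partial F/\partial\eta_l\}$.
By \eqref{cov}, $\EE\{x_{ij}(f)F\}$ is thus the expected derivative of
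$F$ when each $X_N(g)$ moves with velocity $N^{-1}(f,g)E_{ji}$, where
$E_{ji}$ is a matrix unit. Take $F=a_{ji}G$, where
$G=\exp(\sum_{s\in R}t_s\Tr b_s)$ is a formal power series in the
$t_s$ and $R=\{1,\dots,r\}$, and sum over $i,j$. We have
\[
\sum_{i,j}(uE_{ji}v)_{ji}=\Tr u\,\Tr v,\qquad
\sum_{i,j}a_{ji}\Tr(uE_{ji}v)=\Tr(avu).
\]
So, writing $\partial_fa=\sum a'\otimes a''$ and
$\EE_t\{Y\}=\EE\{YG\}/\EE\{G\}$, we get
\[
N\,\EE_t\{\Tr(x_fa)\}=\sum\EE_t\{\Tr a'\,\Tr a''\}
+\sum_{s\in R}t_s\,\EE_t\{\Tr(a\nabla_fb_s)\}.
\]
The mean and the covariance under $\EE_t$ are the derivatives
$\partial_y$ and $\partial_y\partial_{y'}$, at $y=y'=0$, of the cumulant
generating series $\log\EE\{e^{yY+y'Y'}G\}$. Write the expectation of
$\Tr a'\,\Tr a''$ as the covariance plus the product of the means, and
take the coefficient of $t_1\cdots t_r$. With $b_I=(b_s)_{s\in I}$ this
gives
\begin{multline}\label{exact}
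N\,\kk(x_fa,b_R)=\sum\Bigl(\kk(a',a'',b_R)
+\sum_{I\subset R}\kk(a',b_I)\,\kk(a'',b_{R\setminus I})\Bigr)\\
+\sum_{s\in R}\kk(a\nabla_fb_s,b_{R\setminus\{s\}}).
\end{multline}

We now prove the convergence statements for monomials, for all numbers
of arguments at once, by induction on the total degree. In total degree
zero they are our hypothesis. Otherwise, by symmetry and traciality, we
may take the first argument to be of the form $x_fa$. Every cumulant on
the right of \eqref{exact} then has smaller total degree. For $r=0$ we
divide by $N^2$ and obtain convergence and \eqref{loop1}. For $r\geq1$
we divide by $N$, so that only terms containing a first cumulant can
survive. These are the terms with $I=\emptyset$ or $I=R$ and, if $r=1$,
the last sum. For $r=1$ we obtain convergence and \eqref{loop2}. For
$r\geq2$ each of these terms has a factor $\kk_{r+1}$, so the limit is
zero.
\end{proof}

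Note that $\ff$ is a trace which extends $\psi$, and that $\rho$ is
symmetric and tracial in each argument.

\section{Wick products and cyclic Wick products}

\subsection{Wick products}

We let $\cA$ serve as its own Fock space, with vacuum $1$. Let
$\ee:\cA\to\CC$ be $\psi$ in degree zero and $0$ in positive degrees.
The \emph{annihilation operator} $L_f=(\ee\otimes\id)\partial_f$ is
given by
\[
L_f(d)=0,\qquad L_f(dx_ga)=(f,g)\,\psi(d)\,a
\qquad(d\in\cD,\ a\in\cA).
\]
We define a representation $\pi$ of $\cA$ on itself by
\[
\pi(d)a=da,\qquad \pi(x_f)a=x_fa+L_fa .
\]
The map $a\mapsto\hat a:=\pi(a)1$ changes a monomial only by terms of
lower degree, so it is bijective.

\begin{definition}
The inverse of $a\mapsto\hat a$ is denoted by $W$, and $Wa$ is called
the \emph{Wick product} of $a$.
\end{definition}

Each $\pi(b)$ commutes with right multiplication by $\cD$, so $W$ is a
$\cD$-bimodule map. By definition $b\,Wa=W(\pi(b)a)$; in particular
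\begin{equation}\label{wick}
W(x_fa)=x_f\,Wa-WL_fa .
\end{equation}

\begin{lemma}\label{appell}
We have $\partial_fW=(W\otimes W)\partial_f$ and $\ff\circ W=\ee$.
\end{lemma}

\begin{proof}
Both identities are clear on $\cD$, and we prove each by induction on
the degree. Since $W$ is a bimodule map and $\ff$ is a trace, it
suffices to consider monomials $x_ga$. The formula for $L_g$ shows that
$\partial_fL_g=(L_g\otimes\id)\partial_f$. Using \eqref{wick} twice, we
get
\begin{align*}
\partial_fW(x_ga)
&=(f,g)\,1\otimes Wa+\bigl((x_gW-WL_g)\otimes W\bigr)\partial_fa\\
&=(W\otimes W)\,\partial_f(x_ga).
\end{align*}
Next, \eqref{wick}, \eqref{loop1} and the first identity give
\[
\ff W(x_ga)=(\ff W\otimes\ff W)\partial_ga-\ff WL_ga
=(\ee\otimes\ee)\partial_ga-\ee L_ga=0.\qedhere
\]
\end{proof}

It follows that
\begin{equation}\label{orth}
\ff(Wa\cdot b)=\ff(b\,Wa)=\ee(\pi(b)a)\qquad(a,b\in\cA).
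\end{equation}

\subsection{Cyclic Wick products}

\begin{definition}
The map $K:\cA\to\cA$ contracts the two ends of a monomial: it vanishes
in degrees $0$ and $1$, and
\[
K(d\,x_f\,v\,x_g\,e)=(f,g)\,\psi(ed)\,v\qquad(d,e\in\cD,\ v\in\cA).
\]
The \emph{cyclic Wick product} of $a$ is $Ca:=W(a-Ka)$.
\end{definition}

Like $W$, the map $C$ changes a monomial only by terms of lower degree,
so it is bijective. Since $K(da)=K(ad)$, we have $\Tr C(da)=\Tr C(ad)$
for $d\in\cD$. The following is the main step of our proof.

\begin{proposition}\label{key}
Let $a=x_{f_1}d_1\cdots x_{f_n}d_n$ with $n\geq1$. Then $\rho(Ca,b)=0$
for all $b$ of degree less than $n$, and
\begin{equation}\label{rotations}
\rho(Ca,\ e_nx_{g_n}\cdots e_1x_{g_1})
=\sum_{k=0}^{n-1}\prod_{i=1}^n(f_i,g_{i+k})\,\psi(d_ie_{i+k}).
\end{equation}
\end{proposition}

\begin{proof}
Write $a=x_fv$ with $f=f_1$. Then $Ka=(\id\otimes\ee)\partial_fv$, so
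\eqref{wick} and Lemma \ref{appell} give
\begin{align*}
Ca&=x_fWv-W(\ee\otimes\id+\id\otimes\ee)(\partial_fv)\\
&=x_fWv-(\ff\otimes\id+\id\otimes\ff)(\partial_fWv).
\end{align*}
This is the expression in the loop equation \eqref{loop2}. Hence, by
\eqref{orth},
\[
\rho(Ca,b)=\ff(Wv\cdot\nabla_fb)=\ee\bigl(\pi(\nabla_fb)\,v\bigr).
\]
Now $v=d_1x_{f_2}d_2\cdots x_{f_n}d_n$ has degree $n-1$, and each
$\pi(x_g)$ lowers the degree by at most one. If $b$ has degree less
than $n$, then $\nabla_fb$ has too few letters to reach degree zero.
For $b=e_nx_{g_n}\cdots e_1x_{g_1}$ we have
\[
\nabla_fb=\sum_{k=0}^{n-1}(f_1,g_{1+k})\,
e_{n+k}x_{g_{n+k}}\cdots e_{2+k}x_{g_{2+k}}\,e_{1+k}.
\]
Degree zero is reached only if all $n-1$ letters act by annihilation,
and this gives \eqref{rotations}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

In this section the matrices substituted in $\cD$ are non-random and
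come together with their adjoints. Then $\cA$ is a $*$-algebra, with
$x_f^*=x_{\bar f}$, and
$\rho(a,b^*)=\lim_N\kk_2\{\Tr a,\overline{\Tr b}\}$. We give
$\HH\otimes\cD$ the inner product
$\la f\otimes d,g\otimes e\ra=\la f,g\ra\psi(e^*d)$, and map $\cA$ to
$\cF_\cyc(\HH\otimes\cD)$ by $\theta(d)=0$ and
\[
\theta(d_0x_{f_1}d_1\cdots x_{f_n}d_n)
=[(f_1\otimes d_1)\odo(f_n\otimes d_nd_0)].
\]
Finally, we define $\cc_\cA$ recursively by
$\cc_\cA a=\theta a+\cc_\cA Ka$. Both theorems are special cases of the
next one.

\begin{theorem}\label{common}
For all $a,b\in\cA$ we have
$\rho(a,b^*)=\la\cc_\cA\hat a,\cc_\cA\hat b\ra_\cyc$.
\end{theorem}

\begin{proof}
The map $C$ is onto, and
$\cc_\cA\widehat{Ca}=\cc_\cA(a-Ka)=\theta a$. So we have to show that
\[
\rho\bigl(Ca,(Cb)^*\bigr)=\la\theta a,\theta b\ra_\cyc
\]
for monomials $a,b$. Both sides are Hermitian forms, so we may assume
$\deg a\geq\deg b$. If $\deg a=0$, both sides vanish. Otherwise move
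the initial constant of each monomial to its end, which changes neither
side. Since $(Cb)^*$ equals $b^*$ up to terms of lower degree, the
assertion is now Proposition \ref{key}, compared with \eqref{inner}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Take $\cD=\CC$. Then $\cA=\cF_\lin(\HH)$, $\pi(x_f)=\omega(f)$ and
$\cc_\cA=\cc$. Apply Theorem \ref{common} to $a=x_{f_1}\cdots x_{f_n}$
and $b=x_{g_m}\cdots x_{g_1}$.\qed

\subsection{Proof of Theorem \ref{main2}}

The right hand side depends only on the $*$-moments of the $d_i$, so we
may take $\cD$ to be the algebra of polynomials in indeterminates
$d_i,d_i^*$. Let $\HH=\CC^2$ and $z=(1,\sqrt{-1})/\sqrt2$, so that
$(z,z)=0$ and $(z,\bar z)=1$. By \eqref{cov} we may take $Z_N=X_N(z)$.
Put $y=x_z$, and define $J:\cF_\lin(\cD)\to\cA$ by $J\Omega=1$ and
\[
J(e_1\odo e_n)=(y^*e_1y)\cdots(y^*e_ny).
\]
From the definition of $\pi$ we have $\pi(y)1=y$ and
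\begin{align*}
\pi(y)\,J(e\otimes\eta)&=y\,J(e\otimes\eta)+ey\,J\eta,\\
\pi(y^*)\,(ey\,J\eta)&=J(e\otimes\eta)+\psi(e)\,J\eta .
\end{align*}
Applying $\pi(y)$, $\pi(d)$ and $\pi(y^*)$ in turn therefore produces
the four terms of $p(d)$; that is,
\begin{equation}\label{intertwine}
\pi(y^*dy)\,J=J\,p(d).
\end{equation}

Next, the factors of $\theta J(e_1\odo e_n)$ are alternately
$\bar z\otimes e_i$ and $z\otimes1$. As $z$ and $\bar z$ are
orthonormal, only even rotations contribute to the inner product of two
such tensors. Hence $U[\xi]:=\theta J\xi$ defines an isometry $U$ from
$\cF_\cyc(\cD)$ to $\cF_\cyc(\HH\otimes\cD)$. For $\xi=e_1\odo e_n$ with
$n\geq2$ we have $KJ\xi=e_1y\,J(e_2\odo e_{n-1})\,y^*e_n$, and so
\begin{align*}
\theta KJ\xi&=U[e_ne_1\otimes e_2\odo e_{n-1}],\\
K^2J\xi&=\psi(e_ne_1)\,J(e_2\odo e_{n-1}).
\end{align*}
Thus $\cc_\cA J\xi=\theta J\xi+\theta KJ\xi+\cc_\cA K^2J\xi$ is the
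recursion \eqref{cpoisson}. Since also $\cc_\cA J\Omega=0$ and
$\cc_\cA Je=U[e]$, we get $\cc_\cA J=U\cc$. By \eqref{intertwine}, the
element $a=(y^*d_{i_1}y)\cdots(y^*d_{i_n}y)$ therefore satisfies
\[
\cc_\cA\hat a=U\cc\,p(d_{i_1})\cdots p(d_{i_n})\Omega ,
\]
and Theorem \ref{common} gives the assertion.\qed

\section{Asymptotic freeness of second order}

Let us recall the definitions of \cite[\S 6]{MS1}.

\begin{definition}\label{free}
A \emph{second order non-commutative probability space} is a unital
algebra with a unital trace $\ff$ and a bilinear form $\rho$ which is
tracial in each argument and vanishes if one argument is $1$. Given
unital subalgebras, a tuple $(a_1,\dots,a_n)$ of elements of their
union is \emph{centered} if all $\ff(a_i)=0$, and \emph{cyclically
alternating} if $n=1$ or cyclic neighbours come from different
subalgebras. The subalgebras are \emph{free of second order} if they
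are free with respect to $\ff$ and
\begin{equation}\label{sof}
\rho(a_1\cdots a_n,b_m\cdots b_1)
=\delta_{nm}\sum_{k=0}^{n-1}\prod_{i=1}^n\ff(a_ib_{i+k})
\end{equation}
for all centered, cyclically alternating tuples, except when $n=m=1$
and $a_1,b_1$ come from the same subalgebra.
\end{definition}

Families of random matrices are \emph{asymptotically free of second
order} if they have a joint second order limit distribution for which
the algebras they generate are free of second order. In both
corollaries below, the limit distribution exists by Proposition
\ref{loop}.

\begin{corollary}[{\cite[Remarks 9.2 and 9.3]{MS1}}]
Gaussian families indexed by mutually orthogonal subspaces of $\HH_\RR$
are asymptotically free of second order. So are the matrices
$P_1,\dots,P_q$ of Theorem \ref{main2}, if $d_id_j=0$ for $i\neq j$.
\end{corollary}

\begin{proof}
We work with the operators $\omega(f)$, respectively $p(d_i)$. By
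\eqref{orth}, \eqref{intertwine} and the two theorems, the limits are
$\ff(a)=\la a\Omega,\Omega\ra$ and
$\rho(a,b)=\la\cc a\Omega,\cc b^*\Omega\ra_\cyc$. Say that a tensor
factor has colour $i$ if it lies in the complexified $i$-th subspace,
respectively if it is a polynomial in $d_i$ without constant term (in
$d_i^*$, for the second argument of the inner product).

If $a$ is a centered element of the $i$-th algebra, then $a\Omega$ is a
combination of non-empty tensors of colour $i$. If $\eta$ begins with
another colour, then $a\eta=a\Omega\otimes\eta$. Hence a centered
alternating product satisfies
$a_1\cdots a_n\Omega=a_1\Omega\odo a_n\Omega$, which proves freeness.
If it is cyclically alternating and $n\geq2$, the two ends have
different colours, so
\[
\cc\,a_1\cdots a_n\Omega=[a_1\Omega\odo a_n\Omega].
\]
This is a combination of circular tensors with exactly $n$
monochromatic arcs, whereas for $n=1$ only monochromatic tensors occur.
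A rotation contributes to \eqref{inner} only if it matches colours, and
hence carries arcs onto arcs. Since
$\la a_i\Omega,b_j^*\Omega\ra=\ff(a_ib_j)$, this gives \eqref{sof}.
\end{proof}

The next statement is given without proof in \cite{MS1}; the analogue
for Haar unitary matrices is proved in \cite{MSS}.

\begin{corollary}[{\cite[Theorem 9.4]{MS1}}]
A Gaussian family and an independent family with a second order limit
distribution are asymptotically free of second order.
\end{corollary}

\begin{proof}
We are in the setting of Notation \ref{setting}. Let $\cG$ be the
unital algebra generated by the $x_f$. Its centered elements are
spanned by the $Ww$, where $w$ is a non-empty word in the $x_f$. If
$d\in\cD$ is centered, then $L_f(dx_ga)=0$, and so
$\pi(u)(dx_ga)=\hat u\,dx_ga$ for $u\in\cG$. Hence
\[
Ww_1\cdot d_1\cdots Ww_n\cdot d_n=W(w_1d_1\cdots w_nd_n)
\]
whenever $d_1,\dots,d_{n-1}$ are centered. As $W$ is a bimodule map and
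$\ff\circ W=\ee$, this proves freeness. If $d_n$ is centered too, then
$K$ annihilates $w_1d_1\cdots w_nd_n$. Up to rotations and linear
combinations, the two arguments in \eqref{sof} are therefore, for
tuples of length at least two, $Ca$ and $Cb$ with
\[
a=w_1d_1\cdots w_nd_n,\qquad b=e_mv_m\cdots e_1v_1,
\]
where the $w_i,v_j$ are non-empty words and the $d_i,e_j$ are centered.

By Proposition \ref{key} and the symmetry of $\rho$, the value
$\rho(Ca,Cb)$ is zero if the degrees differ. Otherwise it is given by
\eqref{rotations}, with the constant $1$ between adjacent letters of a
word. A rotation contributes only if it carries the $d$'s onto the
$e$'s, so that $n=m$ and each $w_i$ goes onto some $v_{i+k}$. By
\eqref{orth} and traciality, $\ff(Ww\cdot Wv)$ is zero for words of
different lengths, and is otherwise the product of the $(f,g)$ over the
matched letters. Thus in all cases
\[
\rho(Ca,Cb)=\delta_{nm}\sum_{k=0}^{n-1}\prod_{i=1}^n
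\ff(Ww_i\cdot Wv_{i+k})\,\psi(d_ie_{i+k}).
\]
This is \eqref{sof}, whose other terms vanish by freeness. Finally, a
tuple of length one is a combination of elements $Cw$ and $Cd=d$. For
these the same argument gives zero, unless both tuples have length one
and come from the same algebra.
\end{proof}

\section{The abstract limit theorem}

This section uses only Definition \ref{free}. For each $N$ let
$\cA_N^1,\dots,\cA_N^N$ be free of second order in
$(\cA_N,\ff_N,\rho_N)$, and let $q_N^i(t)\in\cA_N^i$ be given for $t$
in an index set. We make the assumptions of \cite[Theorem 6.9]{MS1}:

\smallskip\noindent
(a) The values of $\ff_N$ and $\rho_N$ on products of the $q_N^i(t)$ do
not change when a permutation of $\{1,\dots,N\}$ is applied to the
upper indices.

\smallskip\noindent
(b) For all non-empty words $\alpha,\beta$ in the index set, the limits
\[
\csi_1(\alpha)=\lim_NN\ff_N\bigl(q_N^i(\alpha)\bigr),\qquad
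\csi_2(\alpha;\beta)=\lim_NN\rho_N\bigl(q_N^i(\alpha),q_N^i(\beta)\bigr)
\]
exist, where $q_N^i(t_1\cdots t_n):=q_N^i(t_1)\cdots q_N^i(t_n)$.

\begin{notation}
Take $n$ points labelled $t_1,\dots,t_n$ on one circle and $m$ points
labelled $t_{n+1},\dots,t_{n+m}$ on another. Let $\sigma$ be a
partition of these points, with $|\sigma|$ blocks. An \emph{arc} is a
maximal set of cyclically consecutive points of one circle which lie in
one block. We identify it with the word of its labels; for a whole
circle the starting point is irrelevant, by traciality.

We define a weight $w(\sigma)$ as follows. If an arc $\alpha$ is a
whole block, then $w(\sigma)=\csi_1(\alpha)\,w(\sigma\setminus\alpha)$.
The order of such removals does not matter, since a block which is an
arc remains one when another block is removed. If no arc is a block,
let $\alpha_1,\dots,\alpha_k$ and $\beta_l,\dots,\beta_1$ be the arcs
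of the two circles in cyclic order. We put
$w(\sigma)=\csi_2(\alpha_1;\beta_1)$ if $k=l=1$, and
\[
w(\sigma)=\prod_{i=1}^k\csi_1(\alpha_i\beta_{i+s})
\]
if $k=l\geq2$ and, for some $s$, the blocks are the $k$ sets
$\alpha_i\cup\beta_{i+s}$. In all other cases $w(\sigma)=0$.
\end{notation}

This is the recursion by which annular non-crossing partitions and
their weights are defined in \cite[\S 2.2 and Notation 6.8]{MS1}. In
the notation used there, $w(\sigma)=\csi_\sigma$ for
$\sigma\in NC(n,m)$, and $w(\sigma)=0$ for all other $\sigma$.

\begin{theorem}[{\cite[Theorem 6.9]{MS1}}]
Let $S_N(t)=q_N^1(t)+\dots+q_N^N(t)$. Then
\[
\lim_{N\to\infty}\rho_N\bigl(S_N(t_1)\cdots S_N(t_n),\,
S_N(t_{n+1})\cdots S_N(t_{n+m})\bigr)=\sum_\sigma w(\sigma).
\]
\end{theorem}

As in \cite{Sp1,MS1}, we sort the upper indices and then center. The
difference is that we expand the centered product in terms of the
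uncentered ones. This keeps us among the quantities to which the
induction applies, and makes the factorization lemmas of
\cite[\S 6]{MS1} unnecessary.

\begin{proof}
Expand the sums $S_N(t_j)$. By (a), a term depends only on the
partition $\sigma$ which records the coincidences among its upper
indices. Call its value $\rho_\sigma$. There are
$N(N-1)\cdots(N-|\sigma|+1)$ such terms, so it suffices to show that
$N^{|\sigma|}\rho_\sigma\to w(\sigma)$. We use induction on $n+m$. If
one circle is empty, both sides are zero.

For an arc $\alpha$ let $y_\alpha$ be the product of the $q$'s along
it, and let $y_\alpha^\oh=y_\alpha-\ff_N(y_\alpha)1$. Suppose the two
circles have $k$ and $l$ arcs. By traciality, the two arguments of
$\rho_\sigma$ may be taken to be the cyclically alternating products of
these $y_\alpha$. Let $\rho_\sigma^\oh$ be the result of replacing each
$y_\alpha$ by $y_\alpha^\oh$. Then
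\begin{equation}\label{center}
\rho_\sigma^\oh=\rho_\sigma+\sum_{I\neq\emptyset}(-1)^{|I|}
\prod_{\alpha\in I}\ff_N(y_\alpha)\cdot\rho_{\sigma\setminus I},
\end{equation}
where $I$ runs over sets of arcs. Let $\cB$ be the set of arcs which
are whole blocks. Removing $I$ destroys at most $|I|$ blocks, with
equality exactly when $I\subset\cB$. By (b) and the induction
hypothesis, $N^{|\sigma|}$ times the term of $I$ therefore tends to
$(-1)^{|I|}w(\sigma)$ if $I\subset\cB$, and to $0$ otherwise.

Suppose $\cB\neq\emptyset$. Then one subalgebra occurs only once, so
$\rho_\sigma^\oh=0$ by \eqref{sof} and freeness. As
$\sum_{\emptyset\neq I\subset\cB}(-1)^{|I|}=-1$, equation
\eqref{center} gives $N^{|\sigma|}\rho_\sigma\to w(\sigma)$.

Suppose $\cB=\emptyset$. Then
$N^{|\sigma|}(\rho_\sigma-\rho_\sigma^\oh)\to0$. If $k=l=1$, the claim
is (b), and if $k\neq l$, then $\rho_\sigma^\oh=0=w(\sigma)$. If
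$k=l\geq2$, then \eqref{sof} gives
\[
\rho_\sigma^\oh=\sum_{s=0}^{k-1}\prod_{i=1}^k
\ff_N\bigl(y_{\alpha_i}^\oh\,y_{\beta_{i+s}}^\oh\bigr).
\]
Here $N\ff_N(y_\alpha^\oh y_\beta^\oh)$ tends to $\csi_1(\alpha\beta)$
if $\alpha$ and $\beta$ lie in the same block, and is zero otherwise.
Every block contains at least two arcs, so $|\sigma|\leq k$. Hence the
term of $s$, multiplied by $N^{|\sigma|}$, tends to zero unless the
blocks are exactly the $k$ sets $\alpha_i\cup\beta_{i+s}$. This happens
for at most one $s$, and in either case the limit is $w(\sigma)$.
\end{proof}

\end{document}
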